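\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Prox}{\mathsf{Prox}}
\newcommand{\Heavy}{\mathsf{Heavy}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{Flows with proximal subdynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a subgroup of a countably infinite group $\G$. We prove that $\G$ has a free flow on which $\Delta$ acts minimally and proximally if and only if every non-identity element of $\G$ has infinitely many $\Delta$-conjugates. The case $\Delta=\G$ is the solution of Glasner's problem on strong amenability, due to Frisch, Tamuz, and Vahidi Ferdowsi and, for free flows, to Glasner, Tsankov, Weiss, and Zucker. We also determine when $\G$ has a free flow that is a boundary for $\Delta$. The criterion is combinatorial, and it shows that such a flow exists as soon as $\Delta$ acts strongly proximally on some free $\G$-flow. Countably many subgroups can be handled at once, and the flow can be taken to be a subshift on two symbols. For example, every torsion-free non-elementary hyperbolic group has a free subshift on which all nontrivial subgroups act minimally and all non-cyclic subgroups act strongly proximally.
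\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgroups that act proximally}

We fix a countably infinite discrete group $\G$ with identity $\one$. By a \emph{$\G$-flow} we mean a continuous action of $\G$ on a nonempty compact Hausdorff space $Z$. It is \emph{free} if all point stabilizers are trivial. A \emph{subshift} is a nonempty closed invariant subset of $2^\G$, where $(\gamma x)(\delta)=x(\delta\gamma)$. For $S\subseteq \G$, we call $Z$ \emph{$S$-minimal} if $Sz$ is dense for every $z\in Z$. For a subgroup $\Delta\leq\G$, we call $Z$ \emph{$\Delta$-proximal} if the $\Delta$-orbit closure of every pair in $Z\times Z$ meets the diagonal.

Glasner \cite{Gla} asked which groups have a nontrivial minimal proximal flow. Frisch, Tamuz, and Vahidi Ferdowsi \cite{FTV} proved that these are the groups with a nontrivial ICC quotient. Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ} then showed that an ICC group has such a flow that is free. In another direction, Frisch, Seward, and Zucker \cite{FSZ} asked for free $\G$-flows on which prescribed subgroups act minimally, and they built them for normal subgroups. Bernshteyn and Frisch \cite{BF} built them for arbitrary infinite subgroups, and even for arbitrary infinite subsets. This paper answers the question that contains both of these problems:

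\begin{tcolorbox}[colback=black!5,boxrule=0pt,sharp corners]
For which subgroups $\Delta\leq\G$ is there a free $\G$-flow on which $\Delta$ acts minimally and proximally? For which is there one on which $\Delta$ acts minimally and strongly proximally?
\end{tcolorbox}

When $\Delta$ is normal, the universal minimal proximal and strongly proximal flows of $\Delta$ carry actions of $\G$, and so there are canonical candidates to examine. For other subgroups no such candidate is available, and we know of no earlier answer to either question.

\begin{defn}[Relatively ICC subgroups]
A subgroup $\Delta\leq \G$ is \emph{relatively ICC} if the set $\{\delta\gamma\delta^{-1}:\delta\in\Delta\}$ is infinite for every $\gamma\in\G\setminus\{\one\}$.
\end{defn}

This is the classical criterion for the inclusion $L(\Delta)\subseteq L(\G)$ of group von Neumann algebras to have trivial relative commutant. It turns out to be the answer to the first question.

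\begin{tcolorbox}
\begin{theo}\label{theo:prox}
For a subgroup $\Delta\leq\G$, the following are equivalent:
\begin{enumerate}
\item $\Delta$ is relatively ICC;
\item some free subshift is $\Delta$-minimal and $\Delta$-proximal;
\item some free $\G$-flow is $\Delta$-proximal;
\item some faithful $\G$-flow is $\Delta$-minimal and $\Delta$-proximal.
\end{enumerate}
\end{theo}
\end{tcolorbox}

Dropping freeness, we obtain a relative form of the theorem of \cite{FTV}.

\begin{corl}\label{corl:quot}
There is a $\Delta$-minimal, $\Delta$-proximal $\G$-flow with more than one point if and only if $\G$ has a nontrivial quotient in which the image of $\Delta$ is relatively ICC.
\end{corl}

\subsection{Subgroups that act as boundaries}

Let $\Prob(Z)$ be the space of regular Borel probability measures on $Z$, with the weak$^*$ topology. A $\G$-flow $Z$ is \emph{$\Delta$-strongly proximal} if the closure of $\Delta\mu$ contains a point mass for every $\mu\in\Prob(Z)$. It is a \emph{$\Delta$-boundary} if it is also $\Delta$-minimal. The latter notion makes sense for any set $S\subseteq\G$: we call $Z$ an \emph{$S$-boundary} if for every $\mu\in\Prob(Z)$, every nonempty open $U\subseteq Z$, and every $\eps>0$, there is $s\in S$ with $(s\mu)(U)>1-\eps$. For subgroups the two definitions agree.

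By work of Kalantar and Kennedy \cite{KK} and of Breuillard, Kalantar, Kennedy, and Ozawa \cite{BKKO}, $\G$ has a free $\G$-boundary if and only if it is C$^*$-simple. Strongly proximal actions of subgroups arise in the study of intermediate C$^*$-algebras by Amrutam and Kalantar \cite{AK} and R{\o}rdam \cite{Ror}. Ursu \cite{Urs} studied them systematically, with complete results for normal subgroups.

Minimality for $\Delta$ is a serious additional demand. Let $\Delta$ be a non-cyclic finitely generated subgroup of infinite index in the free group $\mathbb F_2$. Then $\Delta$ acts strongly proximally on the Gromov boundary $\partial \mathbb F_2$, but its limit set is nowhere dense and is not $\mathbb F_2$-invariant. Passing to an extension does not help, since no flow that factors onto $\partial\mathbb F_2$ is $\Delta$-minimal. Nevertheless, we show that the demand can always be met.

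Given an action of $\G$ on a set and a finite set $D\subset\G$, we say that a subset $A$ is \emph{$D$-independent} if $A\cap aA=\varnothing$ for all $a\in D\setminus\{\one\}$. For subsets of $\G$ this refers to left multiplication.

\begin{defn}[Contracting sets]\label{defn:contr}
A set $S\subseteq\G$ is \emph{contracting} if for every finite $D\subset\G$ and $\eps>0$, there are a $D$-independent set $M\subseteq\G$ and elements $s_1,\dots,s_n\in S$, not necessarily distinct, such that $n \geq 1$ and
\[
|\{i: s_i\gamma\in M\}|\,\geq\,(1-\eps)n\quad\text{for all }\gamma\in\G.
\]
\end{defn}

Sets of this kind go back to the work of Powers \cite{Pow}.

\begin{tcolorbox}
\begin{theo}\label{theo:bdry}
For a set $S\subseteq\G$, the following are equivalent:
\begin{enumerate}
\item $S$ is contracting;
\item some free subshift is an $S$-boundary;
\item there are a $\G$-flow $Z$ and a point $z\in Z$ with trivial stabilizer such that, for every $\mu\in\Prob(Z)$, the point mass at $z$ is in the closure of $S\mu$.
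\end{enumerate}
If $S$ is a subgroup, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item some free $\G$-flow is $S$-strongly proximal.
\end{enumerate}
\end{theo}
\end{tcolorbox}

\subsection{Many subgroups at once}

The existence statements in Theorems~\ref{theo:prox} and \ref{theo:bdry} are special cases of our main result, which says that different subgroups never compete with each other.

\begin{tcolorbox}
\begin{theo}\label{theo:main}
Let $\mathcal S$ be a countable family of infinite subsets of $\G$, let $\mathcal P$ be a countable family of relatively ICC subgroups, and let $\mathcal B$ be a countable family of contracting sets. Then there is a free subshift that is
\begin{itemize}
\item $S$-minimal for all $S\in\mathcal S$,
\item $\Delta$-minimal and $\Delta$-proximal for all $\Delta\in\mathcal P$, and
\item an $S$-boundary for all $S\in\mathcal B$.
\end{itemize}
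\end{theo}
\end{tcolorbox}

When $\mathcal P$ and $\mathcal B$ are empty, this is due to Bernshteyn and Frisch \cite{BF}. As there are only countably many finitely generated subgroups, a single flow does as well for each of them as any free flow can.

\begin{corl}\label{corl:fg}
There is a free subshift on which a finitely generated subgroup $\Delta\leq\G$ acts minimally if and only if it is infinite, proximally if and only if it is relatively ICC, and strongly proximally if and only if it is contracting.
\end{corl}
\begin{proof}
Apply Theorem~\ref{theo:main} to the three families of finitely generated subgroups. The converse implications follow from Theorems~\ref{theo:prox} and \ref{theo:bdry} and the fact that free flows are infinite.
\end{proof}

\begin{tcolorbox}
\begin{corl}\label{corl:hyp}
Every torsion-free non-elementary hyperbolic group has a free subshift on which every nontrivial subgroup acts minimally and every non-cyclic subgroup acts strongly proximally.
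\end{corl}
\end{tcolorbox}

This cannot be improved, since a cyclic subgroup is not relatively ICC and so cannot act proximally on a free flow.

\begin{remk}
We leave two related questions open. First, Powers's argument shows that a contracting subgroup is plump in the sense of \cite{AK}, i.e., it has the relative Powers averaging property. We do not know whether the converse holds, and we have no purely algebraic description of the contracting subgroups. Second, we do not know whether Theorem~\ref{theo:prox} extends from subgroups to arbitrary subsets.
\end{remk}

\subsection{What goes into the proof of Theorem~\ref{theo:main}}

\subsubsection*{A Baire space of flows} As in \cite{FT,FTV,FSZ}, the flow is found by Baire category. We use the space of flows constructed in \cite{BF}. It is built from a non-compact $\G$-space $X$ of finite continuous asymptotic separation index, a topological version of an invariant from \cite{CJMST}. We also use the continuous Lov\'asz Local Lemma proved in \cite{BF}. With these tools, the problem reduces to finding suitable independent clopen subsets of $X$.

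\subsubsection*{Proximality} We find an independent set that meets every translate of a finite set $F\subset\Delta$ and contains one translate of $F$ entirely. In an abelian group these two requirements conflict, because the full translate blocks its neighbors. The idea of using infinite conjugacy classes to avoid such blocking comes from \cite{FTV,GTWZ}. Here we choose $F$ inside $\Delta$ so that every other translate keeps $N$ unblocked points while $|F|=O(N^2)$. This polynomial bound is what lets the Local Lemma apply.

\subsubsection*{Strong proximality} Definition~\ref{defn:contr} provides a subset of $\G$, whereas we need a clopen subset of $X$. We put an unrelated copy of $M$ near each finite piece of $X$ and intersect the copies where they overlap. This preserves independence and only doubles the error $\eps$.

\section{Outline of the proof of Theorem~\ref{theo:main}}\label{sec:outline}

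\subsection{The space of flows}

Let $\Phi\subset\G$ be finite. A subset $A$ of a $\G$-set is \emph{$\Phi$-finite} if the graph on $A$ joining $x$ to $\sigma x$, for $\sigma\in\Phi$, has finite components. Let $\Sep(\Phi)$ be the set of all $x\in 2^\G$ such that $x^{-1}(0)$ and $x^{-1}(1)$ are $\Phi$-finite. List the finite subsets of $\G$ as $(\Phi_n)_{n\in\N}$, each infinitely often. From now on,
\[
X\ =\ \text{the set of points with trivial stabilizer in }\ \Sep:=\prod_{n\in\N}\Sep(\Phi_n).
\]

\begin{theo}[Bernshteyn--Frisch \cite{BF}]\label{theo:BF}
The space $X$ is nonempty, zero-dimensional, and Polish, and it has the following properties.
\begin{enumerate}
\item[(X1)] For every finite $\Phi\subset\G$, there is a partition of $X$ into two $\Phi$-finite clopen sets.
\item[(X2)] Given nonempty open sets $V_1,\dots,V_k\subseteq X$, there is a continuous equivariant map $\pi\colon X\to X$ such that each set $\pi^{-1}(V_i)$ meets every orbit.
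\item[(X3)] For every nonempty open $V\subseteq X$, there is a finite $D\subset\G$ such that for each $D$-independent clopen set $A\subseteq X$, some continuous equivariant map $\pi\colon X\to X$ satisfies $\pi(A)\subseteq V$.
\item[(X4)] Let $W\subset\G$ be finite and nonempty, and let $\mathcal Q\subseteq 2^W$ satisfy
$e^2\,(1-|\mathcal Q|/2^{|W|})\,|W|^4\leq 1$.
Then there is a continuous function $\varphi\colon X\to 2$ with $(\varphi(wx))_{w\in W}\in\mathcal Q$ for all $x\in X$.
\item[(X5)] There is a continuous equivariant map from $X$ to a free metrizable $\G$-flow $Y$.
\end{enumerate}
\end{theo}

Properties (X1), (X2), (X4), and (X5) are contained in \cite{BF} as Proposition~2.10, Theorem~2.7, Theorem~6.6, and Proposition~3.1 together with its proof, respectively.

Property (X3) combines \cite[Lem.~2.14]{BF} with the adjustment made in \cite[\S7]{BF}, which we spell out. Shrinking $V$, we may assume that $V=X\cap V'$, where $V'\subseteq(2^\G)^\N$ is open and depends only on the first $N$ coordinates. The cited lemma gives a finite set $\Phi$ with the following property: if $A$ is clopen and the sets $\Phi x$, $x\in A$, are pairwise disjoint, then some continuous equivariant map $\pi_0\colon X\to\Sep$ sends $A$ into $V'$. We take $D=\Phi^{-1}\Phi$. Reindexing the coordinates gives an equivariant homeomorphism $\sigma\colon\Sep\to\prod_{n\geq N}\Sep(\Phi_n)$. Let $\pi(x)$ consist of the first $N$ coordinates of $\pi_0(x)$, followed by $\sigma(x)$. Then $\pi$ is injective and equivariant, so its values lie in $X$, and $\pi(A)\subseteq V$.

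Fix $Y$ as in (X5). The subflows of $Y$ form a compact metrizable space in the Vietoris topology, whose basic open sets are
\begin{equation}\label{eq:vietoris}
\{Z: Z\subseteq U_0\ \text{ and }\ Z\cap U_i\neq\varnothing\ \text{ for }1\leq i\leq k\},\qquad U_0,\dots,U_k\subseteq Y\text{ open}.
\end{equation}
Let $\cZ$ be the closure of the set of all subflows $\overline{\rho(X)}$, where $\rho\colon X\to Y$ is continuous and equivariant. Thus $\cZ$ is a nonempty compact metrizable space, and its members are free flows.

\begin{theo}[{Bernshteyn--Frisch \cite[Thms.~2.3 and 2.7]{BF}}]\label{theo:BFgen}
For every infinite set $S\subseteq\G$, the $S$-minimal flows are comeager in $\cZ$.
\end{theo}

We prove the corresponding statements for proximality and strong proximality.

\begin{tcolorbox}
\begin{theo}\label{theo:generic}\mbox{}
\begin{enumerate}
\item[(a)] If $\Delta\leq\G$ is relatively ICC, then the flows that are $\Delta$-minimal and $\Delta$-proximal are comeager in $\cZ$.
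\item[(b)] If $S\subseteq\G$ is contracting, then the $S$-boundaries are comeager in $\cZ$.
\end{enumerate}
\end{theo}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorems~\ref{theo:BFgen} and \ref{theo:generic} and the Baire category theorem, some $Z\in\cZ$ has all the listed properties. This flow is free and metrizable, so Lemma~\ref{lemma:subshift} below replaces it by a free subshift with the same properties.
\end{proof}

\subsection{The combinatorial core}

Theorem~\ref{theo:generic} rests on two lemmas. A set $A\subseteq X$ is \emph{$F$-syndetic} if $Fx\cap A\neq\varnothing$ for all $x\in X$.

\begin{lemma}\label{lemma:thick}
Let $\Delta\leq\G$ be relatively ICC and let $D\subset\G$ be finite. Then there are a finite set $F\subset\Delta$ and a $D$-independent $F$-syndetic clopen set $A\subseteq X$ such that $Fx_0\subseteq A$ for some $x_0\in X$.
\end{lemma}

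\begin{lemma}\label{lemma:glue}
Let $S\subseteq\G$ be contracting, let $D\subset\G$ be finite, and let $\eps>0$. Then there are $s_1,\dots,s_n\in S$, with $n \geq 1$, and a $D$-independent clopen set $A\subseteq X$ such that
\[
|\{i:s_ix\in A\}|\,\geq\,(1-\eps)n\quad\text{for all }x\in X.
\]
\end{lemma}

In proving them we may enlarge $D$, so we always assume that $\one\in D=D^{-1}$.

\subsection{Road map}

Lemmas~\ref{lemma:thick} and \ref{lemma:glue} are proved in \S\ref{sec:thick} and \S\ref{sec:glue}, and Theorem~\ref{theo:generic} is deduced from them in \S\ref{sec:generic}. The passage to subshifts is in \S\ref{sec:subshift}. In \S\ref{sec:converse} we show that our criteria are necessary and prove the remaining corollaries.

\section{Proof of Lemma~\ref{lemma:thick}: Syndetic sets containing a full translate}\label{sec:thick}

Put $d=|D|$. The only use of the relative ICC property is in the choice of $F$.

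\begin{lemma}\label{lemma:F}
Let $N\geq 1$ and $m=N+2$. There is a set $F\subset\Delta$ such that:
\begin{enumerate}
\item[(F1)] $m\leq |F|\leq m+dm^2$;
\item[(F2)] the sets $Df$, $f\in F$, are pairwise disjoint;
\item[(F3)] for every $c\in\G\setminus\{\one\}$, at least $N$ elements $f\in F$ satisfy $fc\notin DF$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the elements $f_1,f_2,\dots$ of $F$ one at a time. Write
\[
Q_k=\bigcup_{i<k}\big(f_k^{-1}Df_i\,\cup\, f_i^{-1}Df_k\big).
\]
At step $k$ we require that $Df_k$ be disjoint from $Df_i$, and $Q_k$ be disjoint from $Q_i$, for all $i<k$. This rules out only finitely many values of $f_k$, and it guarantees (F2).

Choose $f_1,\dots,f_m\in\Delta$ subject to this requirement alone, which is possible since $\Delta$ is infinite. Let
\[
E=\{c\in\G\setminus\{\one\}: f_icf_i^{-1}\in D\text{ for some }i\leq m\},
\]
so that $|E|\leq dm$. Each $c\in E$ has infinitely many $\Delta$-conjugates, so infinitely many $f\in\Delta$ satisfy $fcf^{-1}\notin D$. For each $c\in E$ in turn, we add $m$ such elements to our list, still obeying the requirement. This completes the construction of $F$, and (F1) holds.

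Fix $c\neq\one$. At least $m$ elements $f\in F$ satisfy $fc\notin Df$: these are $f_1,\dots,f_m$ if $c\notin E$, and the elements added for $c$ otherwise. It remains to show that at most two indices $i$ satisfy $f_ic\in Df_j$ for some $j\neq i$.

For any such pair of indices we have $c\in Q_{\max\{i,j\}}$. As the sets $Q_k$ are disjoint, the number $k=\max\{i,j\}$ is determined by $c$. So either $i=k$, or else $j=k$. In the second case $f_kc^{-1}\in Df_i$, and by (F2) this holds for at most one $i$.
\end{proof}

Take $F$ as in Lemma~\ref{lemma:F}, for a value of $N$ to be fixed shortly. Let $C=F^{-1}DF$. This set is symmetric, contains $\one$, and has at least two elements. For each $c\in C\setminus\{\one\}$, use (F3) to choose $R_c\subseteq F$ with
\begin{equation}\label{eq:Rc}
|R_c|=N\qquad\text{and}\qquad R_c\,c\cap DF=\varnothing.
\end{equation}

\subsubsection*{Step 1: One independent set that is $R_c$-syndetic for all $c$}
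Let $W=DF$. Say that $f\in F$ is \emph{isolated} in a pattern $\psi\in 2^W$ if $\psi(f)=1$ and $\psi(af)=0$ for all $a\in D\setminus\{\one\}$. Let $\mathcal Q$ be the set of patterns in which every set $R_c$ has an isolated element. In a uniformly random pattern, each $f$ is isolated with probability $2^{-d}$, and these events are independent by (F2). Therefore
\[
e^2\left(1-\frac{|\mathcal Q|}{2^{|W|}}\right)|W|^4\ \leq\ e^2\cdot d|F|^2\,(1-2^{-d})^N\cdot(d|F|)^4.
\]
By (F1), the right-hand side tends to $0$ as $N\to\infty$. We fix $N$ for which it is at most $1$, and we take $\varphi\colon X\to 2$ from (X4). The set
\[
B=\{x\in X:\varphi(x)=1\text{ and }\varphi(ax)=0\text{ for all }a\in D\setminus\{\one\}\}
\]
is clopen and $D$-independent. By the definition of $\mathcal Q$, it is $R_c$-syndetic for every $c\in C\setminus\{\one\}$.

\subsubsection*{Step 2: Planting a full translate}
Pick any $x_0\in X$. Since the action is free, $x_0$ has a $C^2$-independent clopen neighborhood $K$. Define
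\[
A=FK\,\cup\,(B\setminus DFK).
\]
This set is clopen and contains $Fx_0$.

We check that $A$ is $D$-independent. Suppose that $afy=f'y'$, where $a\in D$, $f,f'\in F$, and $y,y'\in K$. The element $(f')^{-1}af\in C\subseteq C^2$ sends $y$ to $y'$, so it equals $\one$. Then $af=f'$, and (F2) gives $a=\one$. Hence $FK$ is $D$-independent. So is $B\setminus DFK$, and since $D$ is symmetric, no element of $D$ moves a point of one of these two sets into the other.

We check that $A$ is $F$-syndetic. Let $x\in X$. If $x\in K$, then $Fx\subseteq A$. If $Fx\cap DFK=\varnothing$, then $Fx$ meets $B\setminus DFK$, because $B$ is $F$-syndetic.

In the remaining case, $x=cy$ for some $y\in K$ and $c\in C\setminus\{\one\}$. Suppose that $Fx$ meets $DFy'$ for some $y'\in K$. Then $x\in Cy'$, so $y'\in C^2y$, and therefore $y'=y$. By \eqref{eq:Rc} and freeness, $R_cx=R_ccy$ is disjoint from $DFy$. It is thus disjoint from all of $DFK$. Since $R_cx$ meets $B$, it meets $A$. This finishes the proof of Lemma~\ref{lemma:thick}. \qed

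\section{Proof of Lemma~\ref{lemma:glue}: Gluing copies of an independent set}\label{sec:glue}

Apply Definition~\ref{defn:contr} with $D$ and $\eps/2$ to obtain $M\subseteq\G$ and $s_1,\dots,s_n\in S$. Put $F=\{s_1,\dots,s_n\}$ and $\Phi=(DF)(DF)^{-1}$. By (X1), we can color $X$ continuously with two colors so that both color classes are $\Phi$-finite. We refer to the components of the color classes as \emph{pieces}.

Embed $X$ in the Cantor space and order it lexicographically. Let $b(x)$ be the least point of the piece containing $x$, and let $g(x)\in\G$ be the unique element with $x=g(x)b(x)$.

The function $g$ is locally constant. Indeed, let $R$ be the finite set of all $\gamma$ such that $\gamma x$ is in the piece of $x$. If $x'$ is close enough to $x$, then $\gamma x'$ and $\gamma x$ have the same color for all $\gamma\in\Phi R$, so the piece of $x'$ is $Rx'$. If $x'$ is closer still, then the points $\gamma x'$, $\gamma\in R$, are in the same order as the points $\gamma x$. Hence $g(x')=g(x)$.

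It follows that the set
\[
A=\{x\in X: a^{-1}g(ax)\in M\text{ for all }a\in D\}
\]
is clopen. In words, $x\in A$ when $x$ belongs to the copy $Mb$ of $M$ for the least point $b$ of every piece that meets $Dx$.

Suppose that $x$ and $ax$ are both in $A$, where $a\in D$. The condition for $x$ at the element $\one$ gives $g(x)\in M$. The condition for $ax$ at the element $a^{-1}$ gives $ag(x)\in M$. As $M$ is $D$-independent, $a=\one$. Thus $A$ is $D$-independent.

Now fix $x\in X$. Any two points of $DFx$ differ by an element of $\Phi$, so $DFx$ meets at most one piece of each color. Hence $b$ takes at most two values $b_0$, $b_1$ on $DFx$, where possibly $b_0=b_1$. Write $x=\gamma_0b_0=\gamma_1b_1$. If $a\in D$ and $b(as_ix)=b_j$, then $g(as_ix)=as_i\gamma_j$, i.e.,
\[
a^{-1}g(as_ix)=s_i\gamma_j.
\]
So $s_ix\in A$ whenever $s_i\gamma_0\in M$ and $s_i\gamma_1\in M$. Each of these two conditions fails for at most $\eps n/2$ indices $i$, which proves the lemma. \qed

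\section{Proof of Theorem~\ref{theo:generic}: Proximality is generic}\label{sec:generic}

We first explain how an independent set is turned into a flow near a given one.

\begin{lemma}\label{lemma:insert}
Let $\cO\subseteq\cZ$ be nonempty and open, and let $U\subseteq Y$ be an open set that meets every member of $\cO$. Then there are a finite set $D\subset\G$ and a closed set $L\subseteq U$ with the following property. For every $D$-independent clopen set $A\subseteq X$, there is a continuous equivariant map $\rho\colon X\to Y$ such that $\overline{\rho(X)}\in\cO$ and $\rho(A)\subseteq L$.
\end{lemma}
\begin{proof}
We may assume that $\cO$ is the intersection of $\cZ$ with a set of the form \eqref{eq:vietoris}. Choose a continuous equivariant map $\rho_1\colon X\to Y$ with $\overline{\rho_1(X)}\in\cO$. Then $\rho_1(X)$ meets each of the open sets $U_1,\dots,U_k,U$. Pick an open set $U'$ that meets $\rho_1(X)$ and whose closure $L$ lies in $U$.

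By (X2), there is a continuous equivariant map $\pi_1\colon X\to X$ such that $\rho_2=\rho_1\circ\pi_1$ sends every orbit to a set meeting each of $U_1,\dots,U_k,U'$. In particular, $V=\rho_2^{-1}(U')$ is nonempty. Let $D$ be given by (X3) for this set $V$.

Given $A$, take $\pi$ as in (X3) and put $\rho=\rho_2\circ\pi$. Then $\rho(A)\subseteq L$ and $\overline{\rho(X)}\subseteq\overline{\rho_1(X)}\subseteq U_0$. Since $\pi(X)$ contains an orbit, $\rho(X)$ meets $U_1,\dots,U_k$. Thus $\overline{\rho(X)}\in\cO$.
\end{proof}

For an open set $U\subseteq Y$, the set $\Out(U)=\{Z\in\cZ:Z\cap U=\varnothing\}$ is closed in $\cZ$. Fix a countable base $\mathcal U$ for $Y$.

\begin{proof}[Proof of Theorem~\ref{theo:generic}(a)]
Let $\Prox(U)$ be the set of all $Z\in\cZ$ for which some finite $F\subset\Delta$ satisfies
\begin{equation}\label{eq:prox}
Z\subseteq\bigcup_{f\in F}f^{-1}U\qquad\text{and}\qquad Z\cap\bigcap_{f\in F}f^{-1}U\neq\varnothing.
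\end{equation}
This set is open, so $\Out(U)\cup\Prox(U)$ is $G_\delta$.

To see that it is dense, let $\cO$ be a nonempty open set disjoint from $\Out(U)$. Take $D$ and $L$ from Lemma~\ref{lemma:insert}, then $F$, $A$, and $x_0$ from Lemma~\ref{lemma:thick}, and finally $\rho$ from Lemma~\ref{lemma:insert}. Put $Z=\overline{\rho(X)}\in\cO$. Since $A$ is $F$-syndetic, $\rho(X)$ lies in the closed set $F^{-1}L$, and hence so does $Z$. Also, $F\rho(x_0)\subseteq L$. Therefore $Z\in\Prox(U)$.

By this and Theorem~\ref{theo:BFgen}, comeager many $Z\in\cZ$ are $\Delta$-minimal and belong to $\Prox(U)$ for every $U\in\mathcal U$ that meets $Z$. Consider such $Z$ and $U$, let $F$ be as in \eqref{eq:prox}, and let $y,z\in Z$. The second half of \eqref{eq:prox} and $\Delta$-minimality give $\delta\in\Delta$ with $F\delta y\subseteq U$. The first half gives $f\in F$ with $f\delta z\in U$. Thus $f\delta\in\Delta$ sends both $y$ and $z$ into $U$. Letting $U$ shrink to a point of $Z$, we see that $Z$ is $\Delta$-proximal.
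\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}(b)]
For $\eps>0$, let $\Heavy(U,\eps)$ be the set of all $Z\in\cZ$ for which there are $n \geq 1$ and $s_1,\dots,s_n\in S$ such that
\begin{equation}\label{eq:heavy}
|\{i:s_iz\in U\}|\,\geq\,(1-\eps)n\quad\text{for all }z\in Z.
\end{equation}
The inequality in \eqref{eq:heavy} is an open condition on $z\in Y$. So $\Heavy(U,\eps)$ is open and $\Out(U)\cup\Heavy(U,\eps)$ is $G_\delta$.

Let $\cO$ be a nonempty open set disjoint from $\Out(U)$. Take $D$ and $L$ from Lemma~\ref{lemma:insert}, then $s_1,\dots,s_n$ and $A$ from Lemma~\ref{lemma:glue}, and finally $\rho$ from Lemma~\ref{lemma:insert}. Every $z\in\rho(X)$ satisfies $|\{i:s_iz\in L\}|\geq(1-\eps)n$. This is a closed condition on $z$, so $\overline{\rho(X)}\in\cO\cap\Heavy(U,\eps)$. Hence $\Out(U)\cup\Heavy(U,\eps)$ is dense.

It follows that comeager many $Z\in\cZ$ belong to $\Heavy(U,\eps)$ for all rational $\eps>0$ and all $U\in\mathcal U$ that meet $Z$. For such $Z$ and any $\mu\in\Prob(Z)$, integrating \eqref{eq:heavy} shows that $(s_i\mu)(U)\geq1-\eps$ for some $i$. So $Z$ is an $S$-boundary.
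\end{proof}

\section{Subshifts with proximal subdynamics}\label{sec:subshift}

As in \cite[\S8]{BF}, we pass to two symbols by means of the following result.

\begin{theo}[Seward--Tucker-Drob \cite{ST}]\label{theo:ST}
There is a free subshift $Y_0\subset2^\G$ that receives a Borel equivariant map from every free Borel action of $\G$ on a Polish space.
\end{theo}

\begin{lemma}\label{lemma:subshift}
For every free metrizable $\G$-flow $Z$, there is a free subshift $Z'$ that has each of the following properties whenever $Z$ does, for all $S\subseteq\G$ and $\Delta\leq\G$: being $S$-minimal; being both $\Delta$-minimal and $\Delta$-proximal; being an $S$-boundary.
\end{lemma}
\begin{proof}
Let $\theta\colon Z\to Y_0$ be Borel and equivariant. The restriction of $\theta$ to some dense $G_\delta$ set $Z_0$ is continuous \cite[Thm.~8.38]{Kec}. Intersecting the translates of $Z_0$, we may assume that it is invariant. Let $\widetilde Z\subseteq Z\times Y_0$ be the closure of the graph of $\theta|_{Z_0}$. This is a $\G$-flow, and the projection $p\colon\widetilde Z\to Z$ is onto. For $z\in Z_0$, the fiber $p^{-1}(z)$ is the single point $(z,\theta(z))$.

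Any nonempty open set $O\subseteq\widetilde Z$ contains such a fiber. Therefore $U=Z\setminus p(\widetilde Z\setminus O)$ is a nonempty open set with $p^{-1}(U)\subseteq O$.

The three properties say, respectively, that any point, any pair of points, or all but $\eps$ of any measure can be moved into any given nonempty open set by an element of $S$ or $\Delta$. To move points or a measure on $\widetilde Z$ into $O$, it suffices to move their projections into $U$. So each property passes from $Z$ to $\widetilde Z$. Each also passes to factors, because points and measures lift along factor maps. We let $Z'$ be the projection of $\widetilde Z$ to $Y_0$.
\end{proof}

\section{Necessity of the criteria and the corollaries}\label{sec:converse}

The next observation is standard, and it is valid for any group $\G$.

\begin{lemma}\label{lemma:fixed}
Let $Z$ be a $\Delta$-proximal $\G$-flow and let $C\subset\G$ be a finite set invariant under conjugation by $\Delta$. Then the points fixed by all elements of $C$ form a nonempty closed $\Delta$-invariant set.
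\end{lemma}
\begin{proof}
Only nonemptiness needs an argument. By induction on the length of a tuple, the $\Delta$-orbit closure of any finite tuple of points contains a constant tuple. So for $x\in Z$, there are a net $(\delta_i)$ in $\Delta$ and a point $z$ such that $\delta_ix\to z$ and $\delta_icx\to z$ for all $c\in C$. Given $c\in C$, pass to a subnet along which $\delta_i^{-1}c\delta_i$ has a constant value $c'\in C$. Then $cz=\lim c\delta_ix=\lim\delta_ic'x=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:prox}]
Theorem~\ref{theo:main} gives $(1)\Rightarrow(2)$, and (2) implies both (3) and (4). If (1) fails, then some $\gamma\neq\one$ has a finite $\Delta$-conjugacy class. By Lemma~\ref{lemma:fixed}, $\gamma$ has a fixed point in every $\Delta$-proximal flow, and it acts trivially if the flow is also $\Delta$-minimal. So (3) and (4) fail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:quot}]
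Given such a flow, let $\G'$ be the quotient of $\G$ by the kernel of the action. It is nontrivial, since the flow is minimal and has more than one point. The image of $\Delta$ is relatively ICC in $\G'$ by Lemma~\ref{lemma:fixed}. Conversely, a nontrivial group with a relatively ICC subgroup is infinite, so Theorem~\ref{theo:prox} applies to the quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bdry}]
Theorem~\ref{theo:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate.

For $(3)\Rightarrow(1)$ we use a separation argument of the kind used by Haagerup \cite{Haa} and Kennedy \cite{Ken} for $S=\G$. Fix $D$ and $\eps$. As $z$ has trivial stabilizer, it has a $D$-independent open neighborhood $U$. Take a continuous function $u\colon Z\to[0,1]$ that vanishes outside $U$ and has $u(z)=1$, and write $u_s(y)=u(sy)$.

We claim that the convex hull of $\{u_s:s\in S\}$ meets the open convex set $\{v\in C(Z,\mathbb R):v>1-\eps\}$. Otherwise, the Hahn--Banach theorem gives a nonzero functional separating the two sets. This functional is bounded below on the second set, so it is positive. After scaling, it is a measure $\mu\in\Prob(Z)$ with $\int u_s\,d\mu\leq1-\eps$ for all $s\in S$. This contradicts (3).

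Approximating the weights by rational numbers, we obtain $s_1,\dots,s_n\in S$ such that
\[
\frac1n\sum_{i=1}^n u(s_iy)>1-\eps\quad\text{for all }y\in Z.
\]
The set $M=\{\gamma\in\G:\gamma z\in U\}$ is $D$-independent. Taking $y=\gamma z$ shows that $s_i\gamma\in M$ for at least $(1-\eps)n$ indices $i$. So $S$ is contracting.

Finally, let $S$ be a subgroup. Clearly $(2)\Rightarrow(4)$. A flow as in (4) is $S$-proximal, so it has exactly one minimal closed $S$-invariant subset. This subset lies in the closure of every $S$-orbit, and hence any of its points witnesses (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:hyp}]
We use the following standard facts about a torsion-free hyperbolic group $\G$; see \cite[Ch.~8]{GH}. Every $g\neq\one$ fixes exactly two points $g^+$, $g^-$ of the Gromov boundary $\partial\G$, and $g^nx\to g^+$ for all $x\neq g^-$. Every non-cyclic subgroup contains a free group of rank two. The limit set $\Lambda$ of a non-cyclic subgroup $\Delta$ is uncountable, $\Delta$ acts minimally on it, and it contains $g^{\pm}$ for all $g\in\Delta\setminus\{\one\}$. There are infinitely many such points $g^-$.

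We show that a non-cyclic subgroup $\Delta$ satisfies condition (3) of Theorem~\ref{theo:bdry}. Only countably many points of $\partial\G$ have nontrivial stabilizer, so we can pick $z\in\Lambda$ whose stabilizer is trivial. Let $\mu\in\Prob(\partial\G)$, let $U$ be an open neighborhood of $z$, and let $\eps>0$. Choose $g\in\Delta\setminus\{\one\}$ with $\mu(\{g^-\})<\eps$, and choose $h\in\Delta$ with $hg^+\in U$. Then $(hg^n\mu)(U)>1-\eps$ for all large $n$. Thus $\Delta$ is contracting.

Now take the subshift from Corollary~\ref{corl:fg}. Every nontrivial subgroup contains an infinite cyclic group, and every non-cyclic subgroup contains a finitely generated non-cyclic one. Since minimality and strong proximality pass to larger subgroups, the proof is complete.
\end{proof}

\end{document}
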